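\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar d}

\begin{document}

\title{Von Zeipel's theorem for a circular flow with a twisted magnetic field around a black hole: rigidity and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary, axisymmetric circular flow has the von Zeipel property if its angular velocity $\Omega$ and its specific angular momentum $\ell$ are functionally dependent. Zanotti and Pugliese gave partial differential equations which guarantee this property for a barotropic, perfectly conducting fluid with a purely poloidal magnetic field. We determine all the differentially rotating barotropic flows in the Kerr family that have the property and carry a poloidal field, allowing any toroidal field and any equation of state. For nonzero spin there are none, not even locally: the property holds if and only if the rotation is rigid. For zero spin they form an explicit family with finitely many parameters, spherical isobars and a necessarily twisted field. Hence the conditions of Zanotti and Pugliese have no differentially rotating solution at any spin, and a barotropic torus of constant $\ell\neq0$ cannot carry a poloidal field in exact equilibrium. The proof for nonzero spin treats the von Zeipel cylinders as hyperelliptic curves.
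\end{abstract}

\section{Introduction}

A barotropic Newtonian fluid in steady rotation has an angular velocity $\Omega$ that is constant on cylinders, a result commonly named after von Zeipel \cite{vZ}. In general relativity the corresponding statement, due to Abramowicz \cite{Abr71}, is that a circular flow is barotropic exactly when $\Omega$ and the specific angular momentum $\ell$ are functionally dependent. Their common level sets are the \emph{von Zeipel cylinders}. The theory of equilibrium tori around black holes rests on this equivalence \cite{FM,AJS,DF}.

A purely toroidal magnetic field fits well into that theory \cite{Kom}, and many such tori have been constructed \cite{GF,WJ,Mach}. A poloidal field is harder to include, because $\Omega$ must then be constant on the magnetic surfaces, whose shape is governed by the Grad--Shafranov equation \cite{BO78,BO79,Gou}. Ant\'on et al.\ \cite{Anton} used the von Zeipel cylinders of a barotropic disc as magnetic surfaces. Pili et al.\ \cite{Pili} remarked that the simplest rotation laws and the simplest current distributions lead to different families of surfaces, and adopted rigid rotation. The recent equilibria in a Wald field of \cite{Dor} also rotate rigidly, and are insulating.

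The work closest to ours is that of Zanotti and Pugliese \cite{ZP}. They obtained sufficient conditions for the von Zeipel property when the field is purely toroidal or purely poloidal. In the poloidal case the conditions are partial differential equations, to be imposed in addition to the Grad--Shafranov equation. They did not decide whether the combined system has solutions, and they did not treat twisted fields. To our knowledge the existence question has remained open.

Here we settle it for the whole Kerr family, twisted fields included. Consider a barotropic flow in a region where the poloidal field does not vanish. If the spin is nonzero, we prove that the von Zeipel property holds if and only if the rotation is rigid (Theorem~\ref{th:kerr}). If the spin is zero, differentially rotating solutions exist, and we find all of them (Theorem~\ref{th:schw}). Both results are local. They need no boundary condition, no analyticity, and no restriction on the field strength, the rotation law or the barotropic equation of state. The idea of prescribing the magnetic surfaces first, and then asking whether a field fits them, was developed for force-free fields in \cite{CGL}. In our problem the surfaces depend on an unknown rotation law, and the source term contains an unknown equation of state.

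We begin with the Newtonian problem, which shows that the obstruction is a relativistic effect. Throughout, the fluid is perfect, perfectly conducting, non-selfgravitating and in circular motion, and all fields are smooth, stationary and axisymmetric. We use $c=G=1$, Lorentz--Heaviside units and the signature $(-,+,+,+)$.

\section{Newtonian version}
\label{sec:newt}

In cylindrical coordinates $(r,\phi,z)$, a twisted field and the Euler equation read
\begin{equation}
\vec B=\frac1r\vec\nabla\Psi\times\vec e_\phi+\frac Ir\,\vec e_\phi ,\qquad
\vec\nabla\Phi+\frac{\vec\nabla p}{\rho}-\Omega^2r\,\vec e_r=\frac{(\vec\nabla\times\vec B)\times\vec B}{\rho}.
\label{newt}
\end{equation}
Let $p=p(\rho)$, and consider a region where $\vec\nabla\Psi$, $\vec\nabla\Omega$ and $\partial_z\Phi$ do not vanish. Ferraro's law and the azimuthal force balance make $\Omega$ and $I$ functions of $\Psi$.

Thus $\Omega=\Omega(r)$ is equivalent to $\Psi=\Psi(r)$. In that case the Lorentz force is $f_L(r)\vec e_r$, with $f_L=-B_z\partial_rB_z-I\partial_rI/r^2$, and the curl of (\ref{newt}) gives $f_L\,\partial_z\rho=0$. The vertical balance $\partial_zp=-\rho\,\partial_z\Phi$ shows that $\partial_z\rho\ne0$. Therefore $\Omega=\Omega(r)$ if and only if
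\begin{enumerate}
\item $\Psi$ and $I$ depend on $r$ only, and
\item the field is force-free, $f_L=0$.
\end{enumerate}
Any such field, for instance a uniform vertical one, can be added to any unmagnetized barotropic equilibrium. So in Newtonian physics a poloidal field places no restriction on the rotation law.

\section{General relativistic version}

Consider a metric
\[
g_{tt}dt^2+2g_{t\phi}dt\,d\phi+g_{\phi\phi}d\phi^2+g_{ij}dx^idx^j ,\qquad i,j=1,2,
\]
whose coefficients depend on $x^1,x^2$ only. The symbols $\nabla$ and $\epsilon_{ij}$ denote the connection and the area form of the meridional metric $g_{ij}$. The four-velocity is $u=u^t(\partial_t+\Omega\,\partial_\phi)$, and we set
\[
W^2=g_{t\phi}^2-g_{tt}g_{\phi\phi},\qquad N=(u^t)^{-2},\qquad \ell=-\frac{u_\phi}{u_t},\qquad
\K=u^tu_\phi=\frac{\ell}{1-\Omega\ell}.
\]
We work in an open set of the meridional plane where $W>0$, where the enthalpy density $\omega$ is positive, and where $u_t\ne0$, so that $\ell$ is defined. The definitions give
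\begin{equation}
u^tu_t(1-\Omega\ell)=-1,\qquad \ell g_{tt}+(1+\Omega\ell)g_{t\phi}+\Omega g_{\phi\phi}=0 .
\label{cyl}
\end{equation}
In particular $\Omega\ell\neq1$. The flow is \emph{barotropic} if $d\omega\wedge dp=0$. It has the \emph{von Zeipel property} if $d\ell\wedge d\Omega=0$. The latter includes the cases of constant $\ell$ and of constant $\Omega$.

\subsection{Twisted magnetic field}

We first recall the force balance, which is known in greater generality \cite{BO79,Gou}. Perfect conductivity, $F_{\mu\nu}u^\nu=0$, and $dF=0$ give locally
\[
F=d\Psi\wedge(d\phi-\Omega\,dt)+\frac IW\,\epsilon ,\qquad d\Omega\wedge d\Psi=0 .
\]
The poloidal field is nonzero where $d\Psi\ne0$, and the toroidal field is nonzero where $I\neq0$. The one-form $d\phi-\Omega\,dt$ has squared norm $N/W^2$ and contravariant $t$-component $\K N/W^2$. The inhomogeneous Maxwell equations therefore give
\[
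j^i=\frac{\epsilon^{ij}\partial_jI}{W},\qquad
j^\phi-\Omega j^t=-\frac1W\nabla\cdot\Big(\frac NW\nabla\Psi\Big)-\frac{\K N}{W^2}\nabla\Omega\cdot\nabla\Psi .
\]
The azimuthal Lorentz force $-j^i\partial_i\Psi$ must vanish, so $dI\wedge d\Psi=0$. The meridional Lorentz force is $(j^\phi-\Omega j^t)\,d\Psi-I\,dI/W^2$.

Suppose that $d\Psi\ne0$, and call a quantity a \emph{surface function} if it is locally a function of $\Psi$. Then $\Omega$ and $I$ are surface functions. The acceleration is $\frac12d\ln N+\K\,d\Omega$ \cite{Abr71}, and the only equation left is
\begin{equation}
\frac12\,d\ln N+\K\,d\Omega+\frac{dp}{\omega}=\frac J\omega\,d\Psi ,
\label{euler}
\end{equation}
where
\begin{equation}
-W^2J=W\,\nabla\cdot\Big(\frac NW\nabla\Psi\Big)+\K N\,\nabla\Omega\cdot\nabla\Psi+I\frac{dI}{d\Psi}.
\label{J}
\end{equation}
The exterior derivative of (\ref{euler}) is
\[
\frac{d\ell\wedge d\Omega}{(1-\Omega\ell)^2}=\frac{d\omega\wedge dp}{\omega^2}+d\Big(\frac J\omega\Big)\wedge d\Psi ,
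\]
which gives the following criterion.

\begin{proposition}\label{prop}
Where $d\Psi\neq0$, any two of the following statements imply the third:
\begin{enumerate}
\item the flow is barotropic;
\item the flow has the von Zeipel property;
\item $J/\omega$ is a surface function.
\end{enumerate}
\end{proposition}

For $I=0$, the third statement is the condition of \cite{ZP}. Indeed, their function $\mathcal P$ is the component of the left side of (\ref{euler}) along a coordinate $\chi(\Psi)$, so that $\mathcal P=(J/\omega)\,d\Psi/d\chi$.

Now let all three statements hold, and define $X>0$ locally by $dp/\omega=-\frac12d\ln X$. By (\ref{euler}), $X/N$ is a surface function. Moreover $d\omega\wedge dX=0$, so $\omega$ is locally a function of $X$ wherever $dX\ne0$. Near such a point,
\begin{equation}
J=m\,\omega(X),\qquad X=\tau N,
\label{func}
\end{equation}
with surface functions $m$ and $\tau>0$. The essential constraint is that \emph{the same} function $\omega(X)$ appears on all neighbouring magnetic surfaces.

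\subsection{Schwarzschild metric}
\label{sec:schw}

Let $M>0$, and put
\[
v=\frac Mr,\qquad e=-g_{tt}=1-2v,\qquad R=\frac{r\sin\theta}{\sqrt e},\qquad \lambda=\ln R .
\]
Then $\ell=\Omega R^2$, $W=eR$, $N=e(1-\Omega^2R^2)$ and $\K N=e\,\Omega R^2$.

Suppose that $d\Psi\ne0$, that $d\Omega\ne0$, and that the von Zeipel property holds. Since $d\ell\wedge d\Omega=2\Omega R\,dR\wedge d\Omega$ and $\Omega\neq0$ on a dense set, $R$ is a surface function. Its only critical point, $r=3M$, $\theta=\pi/2$, is isolated, whereas the critical points of a surface function fill whole field lines. So $dR\ne0$, and $\Psi$, $\Omega$, $I$ are functions of $\lambda$. Differentiation gives
\[
e|\nabla\lambda|^2=\frac1{R^2}+\frac{9v^4-4v^3}{M^2},\qquad
e\nabla^2\lambda=-\frac1{R^2}+\frac{2v^3-3v^4}{M^2}.
\]
With a dot for $d/d\lambda$, define the surface functions
\[
U=\frac{\Omega^2R^2}{1-\Omega^2R^2},\qquad P=\frac{\dot\Psi^2}{1+U}>0,\qquad q=\frac{\dot P}{2P}-1-U .
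\]
Multiplied by $\dot\Psi$, the right side of (\ref{J}) is $Pe\nabla^2\lambda+qPe|\nabla\lambda|^2+I\dot I$. Hence
\begin{equation}
-e^2R^2\dot\Psi J=\frac{(q-1)P}{R^2}+I\dot I+\frac{P}{M^2}\big[(2-4q)v^3+(9q-3)v^4\big],
\label{JS}
\end{equation}
while (\ref{euler}) becomes
\begin{equation}
\frac12\,d\ln e+\frac{dp}\omega=\Big(U+\frac{\dot\Psi J}{\omega}\Big)d\lambda .
\label{eulerS}
\end{equation}
The numbers $2-4q$ and $9q-3$ cannot both vanish. So the right side of (\ref{JS}) is a nonconstant polynomial in $v$, and $J$ does not vanish identically on any arc of a field line.

Now let the flow be barotropic. Off the equator $v$ varies along the field lines, so (\ref{func}) applies, with $m\neq0$. Write $X=X_0e$, where $X_0$ is a surface function. By (\ref{JS}), on each field line $X^2\omega(X)$ equals a nonconstant polynomial in $X$ whose derivative vanishes at $v=0$, that is, at $X=X_0$. On neighbouring field lines the ranges of $X$ overlap, so the polynomial is the same. Its derivative has finitely many zeros and $X_0$ is continuous. Therefore $X_0$ is constant.

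It follows that $p$ and $\omega$ depend on $r$ only, and that the left side of (\ref{eulerS}) vanishes. By continuity this also holds on the equator. Thus $\dot\Psi J=-U\omega$, and in particular $U>0$. After division by $UR^2$, the left side of (\ref{JS}) is $e^2\omega$, so the three coefficients on the right side are constants. Equivalently,
\[
q,\qquad k=\frac{P}{M^2UR^2},\qquad w=\frac{(q-1)P/R^2+I\dot I}{UR^2}
\]
are constants. The definition of $q$ now reads $\dot U=2U(U+q)$, which is linear in $1/U$ and implies
\[
\frac{\dot\Omega}{\Omega}=\frac{q-1}{1+U},\qquad \frac{\dot\ell}{\ell}=\frac{q+1+2U}{1+U}.
\]
Differential rotation therefore means $q\ne1$. Constant $\ell$ would require both $q+1+2U=0$ and $U+q=0$, hence $U=-1$, which is impossible.

Conversely, suppose that $q,k,w$ are constants, define $\omega$ by $\dot\Psi J=-U\omega$, and define $p$ by $dp=-\frac12\omega\,d\ln e$. Then $\omega$ and $p$ depend on $r$ only and (\ref{eulerS}) holds. We have proved the following classification.

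\begin{theorem}\label{th:schw}
In the Schwarzschild metric, the barotropic flows with the von Zeipel property, $d\Psi\ne0$ and $d\Omega\ne0$ are locally exactly the following. Choose constants $q\ne1$, $k>0$, $w$ and $C$, and let
\[
\frac1U=CR^{-2q}-\frac1q\quad(q\ne0),\qquad \frac1U=C-2\ln R\quad(q=0).
\]
Then
\begin{gather*}
\Omega^2=\frac{U}{(1+U)R^2},\qquad \Big(\frac{d\Psi}{dR}\Big)^2=kM^2U(1+U),\qquad
\frac{d(I^2)}{dR}=2U\Big[wR+\frac{(1-q)kM^2}{R}\Big],\\
\omega=\frac{w+k\big[(2-4q)v^3+(9q-3)v^4\big]}{(1-2v)^2},\qquad
\frac{dp}{dr}=-\frac{M\omega}{r(r-2M)},
\end{gather*}
on any region where $dR\neq0$, $U>0$, $\omega>0$, and $I$ is real and smooth. For all these flows:
\begin{enumerate}
\item the isobars are spheres, and the pressure has no critical point;
\item $I$ is not constant on any open set, so the field is twisted;
\item $\ell$ is not constant on any open set.
\end{enumerate}
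\end{theorem}

For any $q\neq1$ and $k>0$, such a region exists around any point off the axis with $r>2M$ and $dR\ne0$. It suffices to take $C$, $w$ and the integration constant of $I^2$ large enough. None of these flows contains the pressure maximum of a torus.

\subsection{Kerr metric}
\label{sec:kerr}

Let $M>0$ and $a\neq0$. No upper bound on $|a|$ is needed. In Boyer--Lindquist coordinates, put
\begin{gather*}
x=a\cos\theta,\qquad \sigma=a^2-x^2,\qquad \xi=r^2+a^2,\qquad \Sigma=\xi-\sigma,\qquad \Delta=\xi-2Mr,\\
f=\frac{2Mr}{\Sigma},\qquad e=1-f,\qquad y=f\sigma ,
\end{gather*}
and let $r_\pm$ be the roots of $\Delta$, possibly complex or equal. Then
\[
g_{tt}=-e,\qquad ag_{t\phi}=-y,\qquad a^2g_{\phi\phi}=\xi\sigma+f\sigma^2,\qquad a^2W^2=\Delta\sigma .
\]
We write $\ip{\cdot}{\cdot}$ for $\Sigma$ times the inverse meridional metric, so that
\[
\ip{dr}{dr}=\Delta,\qquad \ip{dr}{d\sigma}=0,\qquad \ip{d\sigma}{d\sigma}=4\sigma(a^2-\sigma).
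\]
We also use the operator
\[
L=\Sigma W\,\nabla\cdot(W^{-1}\nabla)=\Delta\,\partial_r^2+\sigma\,\partial_x^2 .
\]
From $f_{xx}=-f_{rr}$ and $\Sigma f_{rr}=4xf_x+2f=2f(r^2-3x^2)/\Sigma$ one checks that
\begin{equation}
Lg=-\Sigma f_{rr}\,g\qquad\text{for }g=g_{tt},\ g_{t\phi},\ g_{\phi\phi}.
\label{vac}
\end{equation}

Suppose that a flow has the von Zeipel property, with $d\Psi\ne0$ and $d\Omega\neq0$, on some open set. We shall show that it is not barotropic there. For this purpose we may shrink the set as often as we wish. Assume then that $\Omega\neq0$, and introduce the surface functions
\[
\alpha=a/\Omega,\qquad \beta=a\ell,\qquad S=\alpha+\beta,\qquad T=\alpha\beta .
\]
We have $d\alpha\ne0$ and $\alpha\ne\beta$. By shrinking, we arrange that each of
\[
dS,\qquad d\beta,\qquad \beta,\qquad \beta-a^2,\qquad \beta-2Mr_\pm
\]
vanishes either everywhere or nowhere. We can also make $\alpha$ avoid any given finite set.

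We label the magnetic surfaces by $s=S$ if $dS\ne0$. Otherwise we take $s=T$, which is allowed because then $dT=(\beta-\alpha)\,d\alpha\neq0$. A prime denotes $d/ds$. For a function of $(r,\sigma;s)$, the symbol $\db$ denotes the differential at fixed $s$.

\paragraph{The force on a von Zeipel cylinder.}
The first relation in (\ref{cyl}) gives
\[
N=\frac{\alpha-\beta}{\alpha^2}\,n,\qquad n=\alpha e+y .
\]
The second says that the function
\begin{equation}
Z(r,\sigma;s)=a^2g_{\phi\phi}+aSg_{t\phi}+Tg_{tt}
=\frac{\sigma(\xi-\alpha)(\xi-\beta)-\Delta(\sigma-\alpha)(\sigma-\beta)}{\Sigma}
\label{Z}
\end{equation}
vanishes on the surface labelled by $s$. Let $E=-\partial_sZ=S'y+T'e$ and $E_s=S''y+T''e$. We apply $d$ and $L$ to the identity $Z=0$. By (\ref{vac}), $LZ$ computed at fixed $s$ is proportional to $Z$, so it drops out. We obtain
\[
E\,ds=\db Z,\qquad E\,Ls=-2\ip{ds}{\db E}-E_s\ip{ds}{ds}.
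\]
Since $\K$ is a surface function, (\ref{J}) reads
\[
-\Sigma W^2J=N\Psi'\big[Ls+\ip{ds}{dn/n}+A_1\ip{ds}{ds}\big]+\Sigma\,I\frac{dI}{d\Psi}
\]
for a surface function $A_1$. Using $dn=\db n+\alpha'e\,ds$, we find $J=A_0G$, where
\begin{equation}
G=\frac{n}{\Sigma\Delta\sigma}\left\{\Big[A_1+\frac{\alpha'e}{n}-\frac{E_s}{E}\Big]\ip{ds}{ds}
+\Big\langle ds,\frac{\db n}{n}-2\frac{\db E}{E}\Big\rangle\right\}+\frac{A_2}{\Delta\sigma},
\qquad ds=\frac{\db Z}{E}.
\label{G}
\end{equation}
Here $A_0\neq0$ and $A_2$ are also surface functions. The values of $A_0,A_1,A_2$ will not matter.

\paragraph{Complexification.}
For fixed $s$, the quantities $\alpha,\beta$, their derivatives, $A_1$ and $A_2$ are just real numbers. So $n$ and $G$ are rational functions of $(r,\sigma)$, although the flow is only assumed to be smooth. By (\ref{Z}), the field line labelled by $s$ is an arc of the algebraic curve
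\begin{equation}
\Delta\sigma^2-(\xi^2-2MrS+T)\,\sigma+T\Delta=0,\qquad \Delta\sigma\ne0 .
\label{curve}
\end{equation}
This curve is irreducible over $\CC$ (Appendices~\ref{app:B} and \ref{app:C}). Let $\FF_s$ be its field of rational functions. An element of $\FF_s$ that vanishes on an arc is zero.

Solving $n=\alpha e+y$ for $\sigma$ gives $\sigma=(n\xi-\alpha\Delta)/(n-\alpha+2Mr)$, so that $\FF_s=\CC(r,n)$. Substitution in (\ref{curve}) gives
\begin{equation}
(\xi-\beta)\,n^2+\big[\xi^2-2\alpha\xi+\alpha\beta+2Mr(\alpha-\beta)\big]n-\alpha\Delta(\xi-\alpha)=0 .
\label{quad}
\end{equation}
This relation has degree four in $r$, so $[\FF_s:\CC(n)]\le4$. We need two facts, proved in Appendices~\ref{app:A} and \ref{app:B}.

\begin{lemma}\label{lem:A}
For every $s$, the function $n\in\FF_s$ is nonconstant, and $G\notin\CC(n)$. In particular $G\neq0$.
\end{lemma}

\begin{lemma}\label{lem:B}
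Suppose that $\beta\neq0$. After shrinking the range of $s$, the following holds. If a $\CC$-isomorphism $\iota:\FF_s\to\FF_{s_0}$ takes $n$ to a constant multiple of $n$, then $s=s_0$ and $\iota(r)=r$.
\end{lemma}

Together they imply that
\begin{equation}
\FF_s=\CC(n,G).
\label{gen}
\end{equation}
Indeed, by Lemma~\ref{lem:A} the degree of $\FF_s$ over $\CC(n,G)$ is at most two. If it were two, $\FF_s$ would have a nontrivial automorphism fixing $n$. For $\beta\ne0$ this automorphism would also fix $r$, by Lemma~\ref{lem:B}, which is impossible since $\FF_s=\CC(r,n)$. For $\beta=0$ we have $[\FF_s:\CC(n)]=2$ (Appendix~\ref{app:C}), and (\ref{gen}) follows from Lemma~\ref{lem:A} alone.

\paragraph{Comparison of neighbouring cylinders.}
Suppose now that the flow is barotropic. Since $n$ is not constant on any arc of a field line, we may assume that $dN\wedge ds\ne0$. Then $dX\wedge ds\ne0$, and (\ref{func}) applies, with $m\ne0$ because $G\ne0$. On each field line, $X$ is a nonzero constant multiple of $n$, and $Y=J/m$ is a nonzero constant multiple of $G$. So $\FF_s=\CC(X,Y)$ by (\ref{gen}).

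Let $\Gamma_s\subset\CC^2$ be the irreducible curve defined by the algebraic relation between $X$ and $Y$ in $\FF_s$. By (\ref{func}), $\Gamma_s$ contains the graph $Y=\omega(X)$ over the range of $X$ on the field line. For $s$ near $s_0$ these ranges share an interval. The irreducible curves $\Gamma_s$ and $\Gamma_{s_0}$ then have infinitely many common points, and so they coincide.

Consequently, for all $s$ near $s_0$ there is an isomorphism
\begin{equation}
\iota:\FF_s\to\FF_{s_0},\qquad \iota(n)=\mathrm{const}\cdot n,\qquad \iota(G)=\mathrm{const}\cdot G .
\label{iso}
\end{equation}
For $s\ne s_0$ this contradicts Lemma~\ref{lem:B} if $\beta\ne0$. The case $\beta=0$ is excluded in Appendix~\ref{app:C}. A rigidly rotating flow has the von Zeipel property trivially, so we have reached our main result.

\begin{theorem}\label{th:kerr}
Consider a barotropic, perfectly conducting circular flow in the Kerr metric with $M>0$ and $a\ne0$. On any connected open set where the poloidal magnetic field does not vanish, and for any toroidal field, the following are equivalent:
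\begin{enumerate}
\item the flow has the von Zeipel property;
\item $J/\omega$ is a surface function;
\item $\Omega$ is constant.
\end{enumerate}
\end{theorem}

\subsection{Consequences and role of the hypotheses}

For a purely poloidal field, Theorems~\ref{th:schw} and \ref{th:kerr} leave only rigid rotation. They do the same for constant $\ell$, whatever the toroidal field. But if $\ell$ and $\Omega$ are both constant on an open set, (\ref{cyl}) is a linear relation among the metric coefficients, valid for all $r$ by analyticity. Its behaviour as $r\to\infty$ forces $\Omega=\ell=0$. Finally, neither (\ref{JS}) nor Lemma~\ref{lem:A} used barotropy, and both show that $J$ cannot vanish on an open set. This proves the following statements.

\begin{corollary}\label{cor}
In the Kerr metric with $M>0$ and any spin, including $a=0$:
\begin{enumerate}
\item an equilibrium with a nonzero, purely poloidal field satisfies the conditions of \cite{ZP} if and only if it is barotropic and locally in rigid rotation;
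\item a barotropic flow with constant $\ell\ne0$ has no poloidal field;
\item in a differentially rotating flow with the von Zeipel property, a field with a nonzero poloidal part is not force-free on any open set.
\end{enumerate}
\end{corollary}

By the third statement, the Newtonian construction of Sec.~\ref{sec:newt} has no exact counterpart around a black hole.

The hypotheses of Theorem~\ref{th:kerr} cannot be dropped. Without the poloidal field, the tori of \cite{Kom} are counterexamples.

Without barotropy, every von Zeipel rotation law is allowed. Take any such law with $d\Omega\ne0$, any $\Psi(\Omega)$ with $d\Psi\neq0$, and any $I(\Omega)$. Compute $J$ from (\ref{J}) and put $\Theta=\frac12\ln N+\int\K\,d\Omega$. We saw above that $dN\wedge d\Psi\ne0$ on a dense open set, and there $(\Theta,\Psi)$ are local coordinates. Equation (\ref{euler}) reads $dp=J\,d\Psi-\omega\,d\Theta$, and its general solution is
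\begin{equation}
p=p_0(\Theta)+\int_{\Psi_0}^{\Psi}J(\Theta,\tilde\Psi)\,d\tilde\Psi,\qquad \omega=-\frac{\partial p}{\partial\Theta}.
\label{baroclinic}
\end{equation}
The free function $p_0$ can be chosen so that $\omega>2p>0$ near a given point. For $a\ne0$, no choice of $p_0$ with $\omega>0$ makes this flow barotropic.

Barotropic flows with a poloidal field also exist. Choose analytic functions $\Omega(\Psi)$, $I(\Psi)$, $\tau(\Psi)>0$ and $\omega(X)>0$, and put $X=\tau N$ and $dp=-\frac12\omega\,d\ln X$. Then (\ref{euler}) reduces to
\[
J=\omega(\tau N)\Big(\K\frac{d\Omega}{d\Psi}-\frac1{2\tau}\frac{d\tau}{d\Psi}\Big).
\]
Where $N>0$ this is an analytic elliptic equation for $\Psi$. The Cauchy--Kovalevskaya theorem gives local solutions with $d\Psi\ne0$. Those with constant $\Omega$ have the von Zeipel property. For $a\neq0$, those with $d\Omega/d\Psi\ne0$ never do.

\section{Conclusions}

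For an unmagnetized circular flow, barotropy and the von Zeipel property are equivalent. We have shown that around a spinning black hole, in the presence of a poloidal field and differential rotation, they exclude each other. Around a Schwarzschild black hole they coexist only in the family of Theorem~\ref{th:schw}, where the Lorentz force cancels the centrifugal force and the fluid is stratified on spheres.

An exact model of a differentially rotating Kerr torus with a poloidal field must therefore give up barotropy, as in (\ref{baroclinic}), or the relation between $\ell$ and $\Omega$, or one of our standing assumptions. We have not treated meridional circulation, self-gravity or stability. Our results concern exact equilibria, and they do not limit the use of weak poloidal seed fields in approximate initial data.

\begin{thebibliography}{99}
\bibitem{vZ} H. von Zeipel, Mon. Not. R. Astron. Soc. \textbf{84}, 665 (1924).
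\bibitem{Abr71} M.A. Abramowicz, Acta Astron. \textbf{21}, 81 (1971).
\bibitem{FM} L.G. Fishbone, V. Moncrief, Astrophys. J. \textbf{207}, 962 (1976).
\bibitem{AJS} M. Abramowicz, M. Jaroszy\'nski, M. Sikora, Astron. Astrophys. \textbf{63}, 221 (1978).
\bibitem{DF} F. Daigne, J.A. Font, Mon. Not. R. Astron. Soc. \textbf{349}, 841 (2004), arXiv:astro-ph/0311618.
\bibitem{Kom} S.S. Komissarov, Mon. Not. R. Astron. Soc. \textbf{368}, 993 (2006), arXiv:astro-ph/0601678.
\bibitem{GF} S. Gimeno-Soler, J.A. Font, Astron. Astrophys. \textbf{607}, A68 (2017).
\bibitem{WJ} V. Witzany, P. Jefremov, Astron. Astrophys. \textbf{614}, A75 (2018), arXiv:1711.09241.
\bibitem{Mach} P. Mach, S. Gimeno-Soler, J.A. Font, A. Odrzywo\l{}ek, M. Pir\'og, Phys. Rev. D \textbf{99}, 104063 (2019).
\bibitem{BO78} J.D. Bekenstein, E. Oron, Phys. Rev. D \textbf{18}, 1809 (1978).
\bibitem{BO79} J.D. Bekenstein, E. Oron, Phys. Rev. D \textbf{19}, 2827 (1979).
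\bibitem{Gou} E. Gourgoulhon, C. Markakis, K. Ury\=u, Y. Eriguchi, Phys. Rev. D \textbf{83}, 104007 (2011), arXiv:1101.3497.
\bibitem{Anton} L. Ant\'on et al., Astrophys. J. \textbf{637}, 296 (2006), arXiv:astro-ph/0506063.
\bibitem{Pili} A.G. Pili, N. Bucciantini, L. Del Zanna, Mon. Not. R. Astron. Soc. \textbf{470}, 2469 (2017), arXiv:1705.03795.
\bibitem{Dor} P. Doruchowski, P. Mach, A. Trova, B. Juraev, \emph{Relativistic figures of equilibrium in the Wald magnetosphere}, arXiv:2604.09912 (2026).
\bibitem{ZP} O. Zanotti, D. Pugliese, Gen. Relativ. Gravit. \textbf{47}, 44 (2015), arXiv:1412.6447.
\bibitem{CGL} G. Comp\`ere, S.E. Gralla, A. Lupsasca, Phys. Rev. D \textbf{94}, 124012 (2016), arXiv:1606.06727.
\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd edn., Springer (2009), Sect.~6.2.
\end{thebibliography}

\appendix

\section{Derivation of Lemma~\ref{lem:A}}
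\label{app:A}

We fix $s$ and compare the behaviour of $G$ at two poles of $n$ on the complex curve. Write (\ref{curve}) as $\sigma+T/\sigma=H(r)$, with $H=(\xi^2-2MrS+T)/\Delta$. Since $Z=(\sigma\Delta/\Sigma)(H-\sigma-T/\sigma)$, on the curve we have
\[
ds=\Lambda\vartheta,\qquad \Lambda=\frac{\sigma^2\Delta}{\Sigma E}=\frac{\sigma\Delta\,y}{2MrE},\qquad
\vartheta=\frac{H_r}{\sigma}\,dr-\Big(1-\frac T{\sigma^2}\Big)\frac{d\sigma}{\sigma}.
\]
Eliminating $S$ from $H_r$ by means of (\ref{curve}) gives
\[
r\Delta H_r=2r^2(\sigma-T/\sigma)+\Sigma\,(4r^2-\xi+T/\sigma).
\]
With $df/f=dr/r-d\Sigma/\Sigma$ and $\sigma-a^2=r^2-\Sigma$, we obtain the exact relations
\begin{align}
\ip{\vartheta}{\vartheta}&=\frac{\Delta H_r^2}{\sigma^2}-4\Big(1-\frac{a^2}\sigma\Big)\Big(1-\frac T{\sigma^2}\Big)^2,\label{e1}\\
\ip{\vartheta}{d\sigma}&=4(\sigma-a^2)\Big(1-\frac T{\sigma^2}\Big),\label{e2}\\
\ip{\vartheta}{df/f}&=\frac{\Sigma}{\sigma}\Big(6+\frac{T/\sigma-\xi}{r^2}\Big)-\frac{8r^2}{\sigma}.\label{e3}
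\end{align}

\paragraph{The pole at infinity.}
The curve has a branch on which $r\to\infty$ and $\sigma=(\xi^2/\Delta)(1+O(r^{-3}))$. On it, with $v=M/r$,
\[
\frac{\sigma}{r^2}=1+2v+4v^2+\frac{a^2}{r^2}+O(r^{-3}),\qquad
\frac{rH_r}{2\sigma}=1-v-2v^2-\frac{a^2}{r^2}+O(r^{-3}).
\]
Let $\simeq$ denote equality up to a factor $1+O(r^{-2})$. Then
\[
\Sigma\simeq-2Mr(1+2v),\quad e\simeq2(1-v),\quad y\simeq n\simeq-r^2,\quad \Delta\sigma\simeq r^4,\quad
\frac{n}{\Sigma\Delta\sigma}\simeq\frac{1-2v}{2Mr^3}.
\]
In particular $n$ is nonconstant, and $E$ is not the zero function. Equations (\ref{e1})--(\ref{e3}) give
\[
\ip{\vartheta}{\vartheta}\simeq-16v\Big(1-\frac v4\Big),\qquad
\ip{\vartheta}{dy/y}\simeq-4+6v,\qquad \ip{\vartheta}{de}=O(1).
\]
Suppose that $G=\mathcal R(n)$ with $\mathcal R$ rational. Since $n\simeq-r^2$,
\begin{equation}
\text{either } G=0,\quad\text{or } G\simeq c\,r^{2k}\ \text{ with } c\ne0,\ k\in\mathbb Z .
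\label{even}
\end{equation}

First let $S$ be constant, so that $s=T$, $E=e$ and $E_s=0$. Then $\Lambda\simeq-r^5(1+v)/(4M)$ and $\ip{ds}{ds}\simeq-(r^9/M)(1+7v/4)$. The square bracket in (\ref{G}) is $A_1-2\alpha'(1-v)/r^2+O(r^{-4})$, and the second term in the braces is $O(r^5)$. Hence
\[
G\simeq-\frac{A_1r^6}{2M^2}\Big(1-\frac v4\Big)\quad\text{if }A_1\ne0,\qquad
G\simeq\frac{\alpha'r^4}{M^2}\Big(1-\frac{5v}4\Big)\quad\text{if }A_1=0 .
\]
Since $\alpha'\neq0$, both contradict (\ref{even}).

Now let $s=S$, so that $E=y+T'e$ and $E_s=T''e$. Put $\gamma=\alpha'-T''$. Then $\Lambda\simeq r^3/(2M)$ and
\[
\ip{ds}{ds}\simeq-\frac{4r^5}{M}\Big(1-\frac v4\Big),\qquad
\Big\langle ds,\frac{\db n}{n}-2\frac{\db E}{E}\Big\rangle\simeq\frac{r^3}{M}(2-3v).
\]
The square bracket in (\ref{G}) is $A_1-2\gamma(1-v)/r^2+O(r^{-4})$. Hence
\begin{align}
G&\simeq-\frac{2A_1r^2}{M^2}\Big(1-\frac{9v}4\Big)&&\text{if }A_1\ne0,\label{inf1}\\
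G&=\frac{(8\gamma+2)-(26\gamma+7)\,v}{2M^2}+O(r^{-2})&&\text{if }A_1=0.\label{inf2}
\end{align}
The first contradicts (\ref{even}), so $A_1=0$. Then $\mathcal R(\infty)$ is finite, and $G=\mathcal R(\infty)+O(r^{-2})$. Comparison with (\ref{inf2}) gives
\begin{equation}
\gamma=-\frac7{26}.
\label{gamma}
\end{equation}

\paragraph{The pole on $\Sigma=0$.}
We claim that, in the case that remains,
\begin{equation}
(\alpha-\beta)\beta''=\beta'(\alpha'-\beta').
\label{ode}
\end{equation}
This is trivial if $\beta$ is constant. Otherwise $\beta'\ne0$ and $\beta\notin\{0,a^2,2Mr_\pm\}$. Consider a complex point of the curve with $\xi=\sigma=\beta$. At this point $\Sigma=0$, $r\neq0$ and $\Delta=\beta-2Mr\ne0$. Moreover
\[
\db(\Sigma Z)=(\beta-\alpha)(\beta\,d\xi-\Delta\,d\sigma)\ne0,
\]
so the point is smooth. The function $f$ has a pole there, and
\[
\frac ef\to-1,\qquad \frac nf\to\beta-\alpha,\qquad \frac Ef\to\beta'(\beta-\alpha),\qquad
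\frac{E_s}f\to\beta''(\beta-\alpha)-2\alpha'\beta' .
\]
So $n$ has a pole, $\Lambda$ is finite and nonzero, and at the point
\[
\beta'\,ds=d\sigma+\frac{\beta}{2Mr}\,d\Sigma .
\]
Equations (\ref{e2}) and (\ref{e3}) give the limits $\ip{\vartheta}{d\sigma}=4r^2(\beta-\alpha)/\beta$ and $\ip{\vartheta}{df/f}=-8r^2/\beta$. Since the second is finite, $\ip{ds}{d\Sigma}$ vanishes at the point. In the limit we therefore have
\[
\ip{ds}{d\sigma}=\beta'\ip{ds}{ds}\ne0,\qquad \ip{ds}{df/f}=\frac{2\beta'}{\alpha-\beta}\ip{ds}{ds}.
\]
Now use $\db n=(\sigma-\alpha)\,df+f\,d\sigma$ and $\db E=(S'\sigma-T')\,df+S'f\,d\sigma$. The braces in (\ref{G}), divided by $\ip{ds}{ds}$, tend to
\[
\Big[A_1+\frac{\alpha'}{\alpha-\beta}-\frac{\beta''}{\beta'}-\frac{2\alpha'}{\alpha-\beta}\Big]+\frac{2S'-3\beta'}{\alpha-\beta}
=A_1-\frac{\beta''}{\beta'}+\frac{\alpha'-\beta'}{\alpha-\beta}.
\]
The factor $n/(\Sigma\Delta\sigma)$ has a pole, the term $A_2/(\Delta\sigma)$ is finite, and $G$ tends to the finite value $\mathcal R(\infty)$. So this limit vanishes. As $A_1=0$, this is (\ref{ode}).

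Finally, $s=S$ gives $\alpha'+\beta'=1$ and $\alpha''=-\beta''$. With (\ref{ode}) we find
\[
\gamma=\alpha'(\alpha'+\beta')-2\alpha'\beta'-(\alpha-\beta)\beta''=(\alpha'-\beta')^2\ge0,
\]
because $\alpha'$ and $\beta'$ are real. This contradicts (\ref{gamma}) and proves Lemma~\ref{lem:A}.

\section{Derivation of Lemma~\ref{lem:B}}
\label{app:B}

We use two classical facts \cite{Sti}. If a polynomial $D$ has $2g+2$ roots of odd multiplicity, then $\CC(r,\sqrt D)$ has genus $g$. If $g\ge2$, then $\CC(r)$ is its only rational subfield of index two.

\paragraph{The genus.}
Here $T\neq0$, and we let $\kappa^2=T$. The discriminant of (\ref{curve}) with respect to $\sigma$ is $D=D_\kappa D_{-\kappa}$, where
\[
D_\kappa=(r^2+c_1)^2-c_2r,\qquad c_1=a^2-\kappa,\qquad c_2=2M(S-2\kappa).
\]
We have $c_2\ne0$, because $S^2-4T=(\alpha-\beta)^2\neq0$. A multiple root of $D_\kappa$ satisfies $c_1=3r^2$ and $c_2=16r^3$. It is therefore unique. It is exactly double, since $\partial_r^2D_\kappa=24r^2\neq0$ there. Its existence requires
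\begin{equation}
64(a^2-\kappa)^3=27M^2(S-2\kappa)^2 .
\label{double}
\end{equation}
Since $D_{-\kappa}-D_\kappa=4\kappa\Delta$, a common root of the two factors is a root $r_h$ of $\Delta$ at which $(\xi-\alpha)(\xi-\beta)=0$. We exclude the values $\alpha=2Mr_\pm$. A common root then exists only if $\beta=2Mr_h$.

Suppose first that $\beta\ne2Mr_\pm$. If (\ref{double}) holds for both $\kappa$ and $-\kappa$, the difference and the sum of the two equations give
\[
16(3a^2+T)=27M^2S,\qquad 64(a^6+3a^2T)=27M^2(S^2+4T).
\]
This system has at most two solutions $(S,T)$, and we exclude the corresponding values of $\alpha$. Then $D$ has at least six simple roots.

Suppose next that $\beta=2Mr_h$ identically, so that $r_h$ is real and positive. Then $S-2\kappa=(\kappa-\beta)^2/\beta$, and (\ref{double}) is a quartic equation for $\kappa$. We exclude the corresponding values of $\alpha=\kappa^2/\beta$. Then $D$ has the double root $r_h$ and six simple roots.

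In both cases $D$ is not a square, so the curve (\ref{curve}) is irreducible, and $\FF_s$ has genus two or three.

\paragraph{The isomorphisms.}
By the uniqueness of the rational subfield of index two, $\iota(r)$ is a M\"obius function of $r$, and $\iota$ commutes with the norm to $\CC(r)$. By (\ref{quad}), the norm of $n$ is $-\alpha\nu_s$, where
\[
\nu_s(r)=\frac{(r^2-2Mr+a^2)(r^2+a^2-\alpha)}{r^2+a^2-\beta}.
\]
Hence $\nu_s(\iota(r))=\mathrm{const}\cdot\nu_{s_0}(r)$. The function $\nu_s$ has a double pole at infinity. If $\beta\ne a^2$, it has no other multiple pole, so $\iota(r)$ is affine.

If $\beta=a^2$, there is also a double pole at the origin, and we must exclude $\iota(r)=c/r$. Take $\alpha\neq a^2$. The zeros of $\nu_s$ have sum $2M$, and their reciprocals have sum $2M/a^2$, so $c=a^2$. Comparing the products of the zeros then gives $(\alpha(s)-a^2)(\alpha(s_0)-a^2)=a^4$. This cannot hold when $\alpha$ ranges over a small interval around a value different from $0$ and $2a^2$.

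Thus $\iota(r)$ is affine in every case. It maps the centroid of the zeros of $\nu_{s_0}$ to that of $\nu_s$, and it does the same for the finite poles. These two centroids are $M/2$ and $0$ if $\beta\ne2Mr_\pm$. If $\beta=2Mr_h$, a factor $r-r_h$ cancels, and they are $(2M-r_h)/3$ and $-r_h$. In both cases they are distinct and independent of $s$.

An affine map with two fixed points is the identity, so $\iota(r)=r$. Comparing the zeros gives $\alpha(s)=\alpha(s_0)$, and hence $s=s_0$. This proves Lemma~\ref{lem:B}.

\section{Analysis of a special case: zero angular momentum}
\label{app:C}

If $\beta=0$ identically, then $T=0$ and $s=S=\alpha$. The curve (\ref{curve}) is the graph $\sigma=(\xi^2-2Mr\alpha)/\Delta$. It is irreducible, with
\[
\FF_s=\CC(r),\qquad n=\alpha-a^2-r^2,\qquad [\FF_s:\CC(n)]=2 .
\]
We may assume that $\alpha\ne a^2$, and that $A_1$ vanishes everywhere or nowhere. An isomorphism (\ref{iso}) is a M\"obius substitution that respects the pole and the zeros of $n$. Hence
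\[
\iota(r)=cr,\qquad c^2=\frac{\alpha(s)-a^2}{\alpha(s_0)-a^2}.
\]
The expansions (\ref{inf1}) and (\ref{inf2}) hold with $\gamma=1$. They give
\[
G\simeq\mathrm{const}\cdot r^2\Big(1-\frac{9M}{4r}\Big)\quad\text{if }A_1\neq0,\qquad
G\simeq\mathrm{const}\cdot\Big(1-\frac{33M}{10r}\Big)\quad\text{if }A_1=0,
\]
with nonzero constants. In either case the coefficient of $1/r$ in the parenthesis is nonzero and independent of $s$. The substitution $r\mapsto cr$ divides it by $c$, so $\iota(G)=\mathrm{const}\cdot G$ forces $c=1$, and therefore $s=s_0$. This completes the proof of Theorem~\ref{th:kerr}.

\end{document}
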